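\documentclass{scrartcl}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage{mathtools, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
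\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\IA}{\mathsf{IA}}
\DeclareMathOperator{\IO}{\mathsf{IO}}

\title{Generic vanishing for the homology of the IA-automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We prove a generic vanishing theorem for the group $\IA_n$ of automorphisms of a free group that act trivially on its abelianization.
  The homology of $\IA_n$ with generic coefficients vanishes in degrees below $\lceil 3n/2\rceil-2$, which is about three quarters of its cohomological dimension $2n-3$.
  For the subgroup fixing a nonabelian free factor, we obtain vanishing in every degree below the cohomological dimension.
  As applications, we show that in these ranges the $\ell^2$-Betti numbers vanish, and that in the first range the homology of the Albanese cover of $\IA_n$ is a torsion module.
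\end{abstract}

\tableofcontents

\section{Introduction}

Let $F_n$ be the free group of rank $n\ge 2$, let $H$ be its abelianization, and let $\IA_n$ be the kernel of $\Aut(F_n)\to\GL(H)$.
The abelianization of $\IA_n$ is the lattice $\Hom(H,\Lambda^2H)$~\cite{Kaw}, and the cohomology classes pulled back from this lattice form the \emph{Albanese cohomology}.
Its stable structure was found by Katada and Lindell~\cite{Kat,Lin}, and Idrissi--Lindell~\cite{IL} computed its character by means of a plethysm for props.
These results concern degrees that are small compared to $n$.
In higher degrees finiteness fails: Bestvina--Bux--Margalit~\cite{BBM} showed that $\IA_n$ has cohomological dimension $2n-3$, and that its top homology is infinitely generated for $n\geq 3$.

In algebraic geometry, the basic fact about the Albanese map is the generic vanishing theorem of Green--Lazarsfeld~\cite{GLaz}: after twisting by a generic line bundle, cohomology disappears below the dimension of the Albanese image.
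In this paper we prove a theorem of this kind for $\IA_n$, in a range that extends well past degree $n$.

\paragraph{Generic vanishing}

Fix a basis $x_1,\dots,x_n$ of $F_n$, and consider the following elements of $\IA_n$, each of which fixes the basis elements that are not mentioned:
\begin{equation}\label{eq:twists}
  \mu\colon x_n\mapsto x_n[x_1,x_2]\quad(n\ge3),
  \qquad
  c_j\colon x_i\mapsto x_1x_ix_1^{-1}\ \text{ for } i>n-j\quad(1\le j\le n-1).
\end{equation}
An \emph{elementary twist} is a conjugate in $\Aut(F_n)$ of one of these elements or of its inverse.
We call an $\IA_n$-module \emph{generic} if $\gamma-1$ acts bijectively on it for every elementary twist $\gamma$.

\begin{thmx}[Theorem~\ref{thm:main}]\label{thmA}
  For every generic $\IA_n$-module $M$, we have
  \begin{equation*}
    H_d(\IA_n;M)=0\qquad\text{for } d<\lceil 3n/2\rceil-2.
  \end{equation*}
\end{thmx}

The best conceivable range is $d<2n-3$.
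Theorem~\ref{thmA} attains it for $n\le 3$, and we have not been able to reach it for $n\ge4$.
Remark~\ref{rem:loss} identifies the terms responsible for the difference.

\paragraph{Relative groups}

The full range does hold once a nonabelian free factor is fixed.
For a free factor $A\le F_n$, let $\IA_n(A)$ be the group of elements of $\IA_n$ that fix $A$ pointwise.

\begin{thmx}[Theorem~\ref{thm:relative}]\label{thmB}
  Let $A\le F_n$ be a free factor of rank at least $2$ and corank $r\geq 1$.
  For every generic $\IA_n$-module $M$, we have $H_d(\IA_n(A);M)=0$ for all $d\ne 2r$.
\end{thmx}

\paragraph{Applications}

Both the algebra of affiliated operators and a very general character are generic modules.
This gives the following result, in which $\IA_n'$ denotes the commutator subgroup.

\begin{thmx}[Corollaries~\ref{cor:l2} and~\ref{cor:albanese}]\label{thmC}
  Let $d<\lceil 3n/2\rceil-2$.
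  \begin{enumerate}
    \item The $\ell^2$-Betti number $b_d^{(2)}(\IA_n)$ is zero.
    \item For every character $\rho\colon\IA_n\to\bC^\times$ outside an explicit countable union of proper algebraic subgroups, $H_d(\IA_n;\bC_\rho)=0$.
    \item The module $H_d(\IA_n';\bZ)$ is torsion over the group ring of $\IA_n/\IA_n'$.
  \end{enumerate}
\end{thmx}

Gaboriau--No\^us~\cite{GN} proved that $b^{(2)}_{2n-3}(\IA_n)\neq0$, so Theorem~\ref{thmA} cannot extend to the top degree.
In degree one, twisted homology of $\IA_n$ has been studied through finiteness properties of the Johnson filtration, by Papadima--Suciu~\cite{PS} and Church--Ershov--Putman~\cite{CEP}.
McCammond--Meier~\cite{MM} computed the $\ell^2$-Betti numbers of the subgroup of basis-conjugating automorphisms.
Gaboriau--Guerch--Horbez~\cite{GGH} obtained vanishing in half of the degrees for the outer automorphism group of a free Coxeter group, using the methods of~\cite{ABFG}.

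\paragraph{Method}

The stabilizer of a free splitting contains a normal subgroup of twists.
At a vertex with nonabelian group, each edge contributes a nonabelian free group of twists to $\IA_n$, and hence one degree of vanishing.
At a vertex with cyclic group, there may be no twists in $\IA_n$ at all.
We deal with such a vertex by embedding the spine of relative outer space in an acyclic complex, all of whose additional terms have a nonabelian vertex.

Two connectivity results are needed.
The first, Proposition~\ref{prop:rooted}, is a relative form of the degree theorem of Hatcher--Vogtmann~\cite{HV}.
The second, Proposition~\ref{prop:X}, concerns the complex of free factor systems, studied by Br\"uck--Gupta~\cite{BG}.
The analogous statement for the common basis complex is a theorem of Br\"uck--Miller--Piterman~\cite{BMP}.
We give direct proofs of both propositions.
The second proof passes to directed graphs, in the spirit of \v{Z}ivkovi\'c~\cite{Ziv}, and then applies the path filtration that Kontsevich and Markl--Voronov~\cite{MV} introduced to resolve the prop of Lie bialgebras.

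\paragraph{Conventions}

We write $F=F_n$, and $\IO_n=\IA_n/F$ for the image of $\IA_n$ in $\Out(F)$.
Chain complexes are bounded and homologically graded.
A complex is \emph{$a$-connective} if its homology vanishes in degrees below $a$.
Graphs are finite, and may have loops, multiple edges and separating edges.
Groups act on trees without inversions, with trivial edge stabilizers and with finite quotient.

A \emph{free factor system} of a free group $B$ is a set $\{[A_1],\dots,[A_k]\}$ of conjugacy classes of nontrivial subgroups such that $B=A_1*\dots*A_k*F_r$.
The number $r$ is its \emph{corank}.
We allow both the empty system and the system $\{[B]\}$.

\section{Twists and generic modules}

\subsection{Vanishing ranges}

For a complex $\cD$ of $\Gamma$-modules, $H_*(\Gamma;\cD)$ denotes hyperhomology.
We use the following standard facts without comment.
Vanishing below degree $a$ passes from the graded pieces of a finite filtration to the whole complex, and from a normal subgroup of $\Gamma$ to $\Gamma$.
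For complexes of free abelian groups, connectivity is additive under tensor products, and both connectivity and quasi-isomorphisms survive tensoring with any abelian group.

\begin{lemma}\label{lem:product}
  Let $\cD$ be a complex of $K$-modules.
  \begin{enumerate}
    \item Suppose that $\cD$ is $a$-connective, that $K=K_1\times\dots\times K_m$, and that each $K_i$ contains an element $\gamma_i$ with $\gamma_i-1$ bijective on $H_*(\cD)$. Then $H_*(K;\cD)$ vanishes below degree $a+m$.
    \item If $K$ has a central element $\gamma$ with $\gamma-1$ bijective on $H_*(\cD)$, then $H_*(K;\cD)=0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) The $K_1$-coinvariants of $H_*(\cD)$ are zero, so $H_*(K_1;\cD)$ vanishes below degree $a+1$.
  For $i>1$, the map $\gamma_i-1$ is a quasi-isomorphism of complexes of $K_1$-modules, so it is bijective on $H_*(K_1;\cD)$.
  We conclude by induction on $m$ and the Hochschild--Serre spectral sequence.

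  (2) The normal subgroup $\langle\gamma\rangle$ has zero homology with coefficients in each $H_q(\cD)$, because $\gamma-1$ acts on this homology both bijectively and by zero.
\end{proof}

\subsection{Twists about edges}\label{sec:twists}

We recall the twists of a free splitting, referring to~\cite{Lev} for details.
Let $S$ be a minimal $F$-tree and let $v$ be a vertex with stabilizer $B$.
Let $\varepsilon_1,\dots,\varepsilon_m$ represent the $B$-orbits of edges at $v$.
The \emph{twist} about $\varepsilon_i$ by $b\in B$ is the identity on $B$ and is inner on every vertex group.
It preserves $S$, moves $\varepsilon_i$ to $b\varepsilon_i$, and fixes the other $\varepsilon_j$.

Twists about different edges commute, so they define a homomorphism $B^m\to\Out(F)$.
If $B$ is nonabelian, it is injective: an inner automorphism that is the identity on $B$ is trivial, and so fixes every $\varepsilon_i$.

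Collapsing all other edges of $S/F$ gives an explicit form for a twist about $\varepsilon_i$.
If $\varepsilon_i$ is nonseparating in $S/F$, then $F=B'*\langle t\rangle$ with $B\le B'$, and the twist is $t\mapsto tb^{\pm1}$.
If $\varepsilon_i$ is separating, then $F=B'*B''$ with $B\le B'$, and the twist conjugates $B''$ by $b^{\pm1}$.
In both cases $B$ is a free factor of $B'$.
When $B$ is nonabelian, we put
\begin{equation}\label{eq:K}
  K_i=\begin{cases}[B,B],&\text{if $\varepsilon_i$ is nonseparating;}\\ B,&\text{if $\varepsilon_i$ is separating.}\end{cases}
\end{equation}
Then $K_1\times\dots\times K_m$ is a subgroup of $\IO_n$.
Each factor contains an elementary twist, obtained by taking for $b$ a commutator of two basis elements of $B$ in the first case, and a basis element in the second.

\begin{definition}
  An $\IO_n$-module is \emph{generic} if $\gamma-1$ acts bijectively on it whenever $\gamma\ne1$ is the image of an elementary twist.
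\end{definition}

The element $c_{n-1}$ is inner.
The other elements in~\eqref{eq:twists} fix $x_1$ and $x_2$, and so have infinite order in $\IO_n$.

\begin{lemma}\label{lem:aut-out}
  Let $M$ be a generic $\IA_n$-module.
  Then $N=H_1(F;M)$ is a generic $\IO_n$-module, and $H_d(\IA_n;M)\cong H_{d-1}(\IO_n;N)$ for all $d$.
\end{lemma}

\begin{proof}
  Since $c_{n-1}\in F$, we have $H_0(F;M)=0$.
  Thus $H_*(F;M)$ is concentrated in degree one, which gives the isomorphism.

  Let $\gamma$ be an elementary twist that is not inner, and let $E=F\rtimes\langle\gamma\rangle\le\IA_n$.
  Then $H_p(\langle\gamma\rangle;N)=H_{p+1}(E;M)$, so it suffices to prove that $H_*(E;M)=0$.
  After a change of basis, we may assume that $\gamma$ is one of the elements in~\eqref{eq:twists}.

  If $\gamma=\mu$, then $E$ acts on the Bass--Serre tree of $F=F_{n-1}*\langle x_n\rangle$, viewed as an HNN extension.
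  Up to conjugacy, the stabilizers are $F_{n-1}\times\langle\mu\rangle$ and $\langle\mu\rangle$.

  If $\gamma=c_j$ with $j\le n-2$, write $F=F'*F''$ with $F'=\langle x_1,\dots,x_{n-j}\rangle$ and $F''=\langle x_{n-j+1},\dots,x_n\rangle$.
  Let $\gamma'$ be $\gamma$ followed by conjugation by $x_1^{-1}$.
  It is the identity on $F''$, and it is an elementary twist, conjugate to $c_{n-1-j}^{-1}$.
  The group $E$ acts on the Bass--Serre tree of $F'*F''$ with stabilizers $F'\times\langle\gamma\rangle$, $F''\times\langle\gamma'\rangle$ and $\langle\gamma'\rangle$.

  In both cases, every stabilizer has a central elementary twist, and Lemma~\ref{lem:product}(2) applies.
\end{proof}

\section{Complexes of marked graphs}

No group homology appears in this section: we estimate the connectivity of several complexes of free abelian groups.

\subsection{Marked graphs and cutting}\label{sec:cutting}

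\begin{definition}
  Let $B$ be a free group of finite rank, $\cB$ a free factor system of $B$, and $\Lambda$ a free $B$-set with finitely many orbits.
  A \emph{marked graph of type $(B,\cB,\Lambda)$} is an isomorphism class of $B$-trees $T$ such that:
  \begin{itemize}
    \item the nontrivial vertex stabilizers are the subgroups whose classes lie in $\cB$;
    \item the vertices with trivial stabilizer have valence at least $3$, except for a set of leaves which is equivariantly identified with $\Lambda$.
  \end{itemize}
\end{definition}

We denote a marked graph by its quotient $G=T/B$.
The vertices of $G$ with nontrivial group are called \emph{special}, and the images of $\Lambda$ are called \emph{roots}.
The first Betti number $h$ of $G$, the number $s$ of roots and the number $\kappa$ of special vertices depend only on the type.
We define the \emph{weight}
\begin{equation}
  w=2h-2+s+\kappa .
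\end{equation}

In our complexes, a generator comes with an ordering of some of its edges, and reordering acts by the sign.
The $i$th edge is contracted with the sign $(-1)^{i-1}$ and, where deletion is allowed, deleted from the ordered set with the sign $(-1)^i$.

We will repeatedly \emph{cut} a marked graph $G$ along a connected subgraph $C$ that contains a root or a special vertex.
The \emph{hairs} are the half-edges outside $C$ that are attached to $C$.
Detach each hair from $C$ and give it a new root.
This leaves $C$, with one marked point for each of the $m$ hairs, and connected \emph{pieces} $P_1,\dots,P_u$, each with at least one root.

In the tree $T$, collapse each lift of $C$ and of the pieces to a vertex, keeping one edge for each lift of a hair and retaining the labels $\Lambda$.
We obtain a bipartite $B$-tree $S$.
Each $P_j$ is marked by the corresponding vertex stabilizer of $S$, and so is $C$, together with chosen lifts of its marked points.
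Conversely, such data can be substituted for the vertices of $S$, independently of each other.

The tree $S$ has no nontrivial equivariant automorphism preserving the labels.
Indeed, every vertex over $C$ has a nontrivial stabilizer or a label, and every other vertex has a nontrivial stabilizer, a label, or two neighbors.
Hence the set of pairs $(G,C)$ with a given $S$ is the \emph{product} of the sets of choices for $C$ and for the $P_j$.

\subsection{Adding a point}

Let $\cY$ be a complex whose basis consists of $B$-trees, and whose differential is a signed sum of contractions of certain orbits of edges.

\begin{definition}
  The complex $\cY^\bullet$ is spanned by the pairs $(T,\sigma)$, where $T$ is a generator of $\cY$ and $\sigma$ is a vertex or an oriented edge of $T$.
  The degree is $\deg T+\dim\sigma$.
  The differential is the sum of the boundary of $\sigma$ and of the differential of $\cY$, where $\sigma$ is replaced by its image, or by zero if it is contracted.

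  Suppose that all the trees have the same nonempty set of leaves $\Lambda$, and that edges at these leaves are never contracted.
  We then let $\cY^\circ$ be the quotient of $\cY^\bullet$ by the subcomplex $\bZ\Lambda\otimes\cY$ in which $\sigma$ is a leaf.
\end{definition}

We view $(T,\sigma)$ as a tree with a marked point, which subdivides $\sigma$ if $\sigma$ is an edge.
The boundary of $\sigma$ then consists of the contractions of its two halves.
Thus $\cY^\bullet$ and $\cY^\circ$ are complexes of the same kind as $\cY$, and the constructions can be iterated.

\begin{lemma}\label{lem:point}
  The forgetful map $\cY^\bullet\to\cY$ is a quasi-isomorphism.
  If $\cY$ is $a$-connective, then $\cY^\circ$ is $(a+1)$-connective.
\end{lemma}

\begin{proof}
  Filter by the degree of $T$.
  On graded pieces, the forgetful map is a sum of augmentations $C_*(T)\to\bZ$, and these are quasi-isomorphisms.
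  Therefore $\cY^\circ$ is quasi-isomorphic to the cone of $\bZ\Lambda\otimes\cY\to\cY$.
  This map is split surjective, so its cone is equivalent to a direct sum of copies of $\cY$ shifted up by one.
\end{proof}

Our first use of this lemma is a well-known computation for spaces of trees.
Consider a type with $h=0$ and $\kappa\le1$, so that either $B=1$ and $s\geq2$, or $\cB=\{[B]\}$ and $s\ge1$.
Let $\cT$ be spanned by the marked graphs of this type, graded by their number of edges.
Its differential contracts the edges that are not incident to a root.

\begin{lemma}\label{lem:trees}
  The complex $\cT$ is $(2s-3)$-connective if $\kappa=0$, and $(2s-1)$-connective if $\kappa=1$.
\end{lemma}

\begin{proof}
  For $(s,\kappa)=(2,0)$ and $(1,1)$, the only generator is a single edge.
  In the other cases, remove the last root and its edge, and mark the point where this edge was attached.
  This identifies $\cT$ with $(\cT')^\circ$ shifted up by one, where $\cT'$ has one root fewer.
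  By Lemma~\ref{lem:point}, each additional root raises the connectivity by two.
\end{proof}

\subsection{Forested graphs with roots}

Call a vertex a \emph{terminal} if it is a root or a special vertex.
A set $E$ of edges of a marked graph is a \emph{relative forest} if it contains no cycle and no path between two distinct terminals.

\begin{definition}
  For a type $(B,\cB,\Lambda)$, the complex $\cW$ is spanned by the pairs $(P,E)$, where $P$ is a marked graph and $E$ is an ordered relative forest, in degree $|E|$.
  The differential deletes an edge from $E$, or contracts an edge of $E$ that is not incident to a root.
\end{definition}

\begin{proposition}\label{prop:rooted}
  If $s\ge1$, then $\cW$ is $w$-connective.
\end{proposition}

\begin{proof}
  We argue by induction on $w$, which is nonnegative whenever marked graphs of the given type exist.
  Fix a root $\rho$, with edge $e$, and let $x$ be the other end of $e$.
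  Call $(P,E)$ \emph{linked} if $x$ is joined in $E$ to a terminal other than $\rho$, possibly by a path of length zero.

  The generators that are not linked span a subcomplex.
  For such a generator, $e$ can be freely added to or removed from $E$, and $e$ is never contracted.
  This subcomplex is therefore the cone of an identity map, and we may replace $\cW$ by the quotient spanned by the linked generators.

  In a linked generator, $e\notin E$.
  The edge $e$ and the unique path in $E$ from $x$ to a terminal form a segment $L$.
  Deleting an edge of $L$ gives zero in the quotient.
  Cut along $L$ and filter by the number $m$ of hairs.
  If an edge of $E\setminus L$ meets $L$, its other end lies off $L$ and is not a terminal, so contracting it increases $m$.
  All other terms of the differential preserve $m$.

  The set $E$ is a relative forest if and only if its intersection with every piece is one.
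  By Section~\ref{sec:cutting}, the graded complex is a direct sum of complexes
  \begin{equation*}
    \cY_m\otimes\cW(P_1)\otimes\dots\otimes\cW(P_u),
  \end{equation*}
  where $\cW(P_j)$ depends only on the type of $P_j$, and $\cY_m$ records $L$ with its $m$ marked points.

  The complex $\cY_0$ is $\bZ$ in degree zero.
  Its generator is a single edge from $\rho$ to a root or to a special vertex, and in the latter case the corresponding tree is a star.
  Hairs may be attached anywhere on $L$ except at a root, so $\cY_{i+1}=\cY_i^\circ$.
  Hence $\cY_m$ is $m$-connective by Lemma~\ref{lem:point}.

  Finally, $L$ contains exactly two terminals, and an Euler characteristic count gives $w=m+\sum_j w(P_j)$.
  If there are any pieces, then $m\ge1$, so each has smaller weight and the induction hypothesis applies.
\end{proof}

\subsection{Free factor systems}

For $g\ge2$, let $\cX_g$ be spanned by the marked graphs of type $(F_g,\emptyset,\emptyset)$, graded by their number of edges.
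Its differential contracts the edges that are not loops.

\begin{proposition}\label{prop:X}
  The complex $\cX_g$ is $(2g-1)$-connective.
\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:point}, it suffices to treat $\cX_g^\bullet$.
  This is spanned by marked graphs $K$ with a basepoint $p$, which may be bivalent.

  \emph{Step 1: directed graphs.}
  Form a CW complex with one open cell $(0,\infty)^{\mathrm{edges}(K)}$ of metrics for each $K$, and one further point $\infty$.
  When the edges of a forest get length zero, we contract them.
  When a cycle gets length zero or an edge gets infinite length, we go to $\infty$.
  The reduced cellular chain complex is $\cX_g^\bullet$.

  Given a metric, let $f$ be the distance from $p$.
  Insert a vertex at each local maximum of $f$ in the interior of an edge, and direct all edges by increasing $f$.
  We obtain a marked directed graph $D$ with the following properties:
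  it has no directed cycle;
  its only source is $p$, which has at least two outgoing edges;
  and no other vertex has in- and out-degrees $(1,0)$ or $(1,1)$.

  Conversely, take such a $D$ and a function $f$ on its vertices that vanishes at $p$ and increases strictly along edges.
  The differences of $f$ define a metric for which $f$ is the distance from $p$.
  So the metrics giving $D$ form an open polyhedral cone whose dimension is the number of vertices of $D$ minus one, and these cones subdivide our CW complex.

  The facets of a cone correspond to the covering relations of the partial order defined by $D$.
  A facet lies at $\infty$ if the relation is given by several parallel edges.
  Thus the new cellular differential contracts those edges that are the only directed path between their endpoints.

  \emph{Step 2: the path filtration.}
  Call a vertex \emph{merging} if its out-degree is $1$, and \emph{splitting} if its in-degree is $1$.
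  No vertex is both.
  Call an edge \emph{soft} if its tail is merging or its head is splitting, and \emph{hard} otherwise.

  A soft edge can always be contracted.
  Doing so preserves the number of sinks and the number of maximal directed paths.
  It also preserves the softness or hardness of every other edge, since the new vertex has in-degree $1$ only if both old ones do, and likewise for out-degrees.

  Now contract a hard edge $y\to z$.
  If $z$ is a sink, the number of sinks decreases.
  Otherwise that number is unchanged and the number of maximal directed paths increases, because a path can now arrive along another edge into $z$ and leave along another edge out of $y$.

  Filtering by these two numbers, we may therefore assume that the differential contracts only soft edges.
  The complex is then a direct sum over the graphs $D_0$ with no soft edge.
  The summand of $D_0$ is the tensor product, over the vertices $v$ of $D_0$, of the complexes of trees of soft edges that contract to $v$.
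  The degree of a generator is its number of soft edges plus the number of vertices of $D_0$ other than $p$.
  Using the lengths of the soft edges as coordinates shows that the signs are the usual ones.

  \emph{Step 3: the local complexes.}
  In a tree of soft edges, everything below a nonsplitting vertex is merging, and everything above a nonmerging vertex is splitting.
  A vertex of $D_0$ is $p$, or a sink, or has at least two incoming and two outgoing edges.

  In the last case, each tree has a unique \emph{waist}, with only merging vertices below it and only splitting vertices above it.
  The waist is either a vertex that is neither merging nor splitting, or an edge from a merging vertex to a splitting vertex.
  Contracting the waist is a bijection from trees of the second kind to trees of the first kind.
  So the local complex is the cone of an isomorphism, and is acyclic.

  It remains to consider the graphs $D_0$ consisting of $p$ and of $b\ge1$ sinks, of in-degrees $m_1,\dots,m_b$.
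  The number of edges is $q=\sum m_i=g+b$.
  The trees over $p$ and over the sinks are arbitrary rooted trees, with $q$ and $m_i$ leaves respectively.
  By Lemma~\ref{lem:trees}, their homology requires at least $q-2$ and $m_i-2$ internal edges.
  The summand therefore has no homology below degree
  \begin{equation*}
    b+(q-2)+\sum_{i=1}^b(m_i-2)=2g-2+b\ge2g-1.\qedhere
  \end{equation*}
\end{proof}

Order the free factor systems of $F$ by inclusion up to conjugacy.
For $\cA\neq\emptyset$, let $\cZ(\cA)$ be spanned in degree $j$ by the chains $\emptyset=\cA_0<\dots<\cA_j=\cA$.
Its differential is the alternating sum of the omissions of interior terms.

\begin{corollary}\label{cor:Z}
  If $\cA$ has $k$ members and corank $r$, then $\cZ(\cA)$ is $(2n-2r-k)$-connective.
\end{corollary}

\begin{proof}
  The interval $[\emptyset,\cA]$ is the product of the posets of free factor systems of the members $A_i$ of $\cA$.
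  By the K\"unneth theorem, it suffices to show that the complex for the system $\{[F_g]\}$ of $F_g$ is $(2g-1)$-connective.
  This is clear for $g=1$.

  For $g\ge2$, its homology in degree $j$ is $\widetilde H_{j-2}$ of the poset of proper nonempty free factor systems.
  By~\cite[Theorem~B]{BG}, this poset is homotopy equivalent to the subcomplex $\partial$ of the free splitting complex formed by the splittings with a nontrivial vertex group.
  The free splitting complex is contractible~\cite{Hat}, and its chain complex relative to $\partial$ is $\cX_g$ shifted down by one.
  So $\widetilde H_{j-2}(\partial)\cong H_j(\cX_g)$, and Proposition~\ref{prop:X} applies.
\end{proof}

\section{Generic vanishing}

Let $\cA=\{[A_1],\dots,[A_k]\}$ be a free factor system of $F$ of corank $r$.
We write $\IO(\cA)\le\IO_n$ for the subgroup of classes that act on each $A_i$ by conjugation.
In Sections~\ref{sec:nonab} and~\ref{sec:cyclic}, we assume that $\cA$ is neither empty nor $\{[F]\}$, and that $M$ is an $\IO(\cA)$-module on which $\gamma-1$ is bijective for every nontrivial $\gamma\in\IO(\cA)$ represented by an elementary twist.

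\subsection{Nonabelian factors}\label{sec:nonab}

Let $\cK$ be the complex $\cW$ of type $(F,\cA,\emptyset)$, and let $v_i$ denote the special vertex corresponding to $A_i$.
Then $\cK$ is the cubical chain complex of the spine of relative outer space, which is contractible by a theorem of Guirardel--Levitt~\cite{GL}.
Hence
\begin{equation}\label{eq:spine}
  H_*(\IO(\cA);M)=H_*(\IO(\cA);\cK\otimes M).
\end{equation}

All the filtrations below lead to complexes of the following form.
We cut along a connected subgraph $C\ni v_1$ that has first Betti number $b$, contains $\kappa$ special vertices other than $v_1$, and has $m$ hairs.
We obtain a tree $S$, in which the vertex corresponding to $C$ has some stabilizer $B$, and a complex
\begin{equation}\label{eq:D}
  \cD(S)=\cY^{(m)}\otimes\cW(P_1)\otimes\dots\otimes\cW(P_u).
\end{equation}
Here $\cY$ is a complex recording $C$, and $\cY^{(m)}$ is obtained from it by applying $(-)^\bullet$ once for each hair.

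\begin{lemma}\label{lem:estimate}
  Suppose that $B$ is nonabelian and that $\cY$ is $a$-connective.
  Let $\Gamma_S$ be the stabilizer of $S$ in $\IO(\cA)$.
  Then $H_*(\Gamma_S;\cD(S)\otimes M)$ vanishes below degree
  \begin{equation*}
    a+2(r-b)+(k-1-\kappa).
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $K=K_1\times\dots\times K_m$ be the group of twists~\eqref{eq:K} about the hairs.
  It is a normal subgroup of $\Gamma_S$, so it suffices to prove the claim for $K$.

  This group acts trivially on the $\cW(P_j)$, and it acts on $\cY^{(m)}$ by translating the marked points.
  By Lemma~\ref{lem:point}, forgetting these points gives a $K$-equivariant quasi-isomorphism from $\cD(S)$ to $\cY\otimes\bigotimes_j\cW(P_j)$, on which $K$ acts trivially.
  It follows that the elementary twist in each $K_i$ has $\gamma-1$ bijective on $H_*(\cD(S)\otimes M)$.

  By Proposition~\ref{prop:rooted} and Lemma~\ref{lem:product}(1), we get vanishing below degree $a+\sum_jw(P_j)+m$.
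  Write $h_j,s_j,\kappa_j$ for the invariants of $P_j$.
  Then
  \begin{equation*}
    m=\sum_j s_j,\qquad r-b=\sum_j(h_j+s_j-1),\qquad k-1-\kappa=\sum_j\kappa_j.
  \end{equation*}
  Therefore $\sum_jw(P_j)+m=2(r-b)+(k-1-\kappa)$.
\end{proof}

\begin{proposition}\label{prop:nonab}
  If some $A_i$ is nonabelian, then $H_d(\IO(\cA);M)=0$ for $d<2r+k-1$.
\end{proposition}

\begin{proof}
  Say that $A_1$ is nonabelian, and filter $\cK$ by the valence of $v_1$.
  Contracting a forest edge at $v_1$ increases this valence, and the other terms of the differential preserve it.
  The graded complex is thus the sum of the complexes~\eqref{eq:D} for $C=\{v_1\}$ and $\cY=\bZ$.
  Apply Shapiro's lemma and Lemma~\ref{lem:estimate} with $a=b=\kappa=0$.
\end{proof}

\begin{theorem}\label{thm:relative}
  Let $A\le F$ be a free factor of rank at least $2$ and corank $r\ge1$.
  Then $\IA_n(A)$ has cohomological dimension at most $2r$, and $H_d(\IA_n(A);M)=0$ for every generic $\IA_n$-module $M$ and every $d\ne2r$.
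\end{theorem}

\begin{proof}
  The centralizer of $A$ is trivial, so $\IA_n(A)$ maps isomorphically onto $\IO(\{[A]\})$.
  The only twists used in Proposition~\ref{prop:nonab} are represented by elementary twists that fix $A$ pointwise.
  This gives the vanishing for $d<2r$.

  Consider a cube $(G,E)$ of the spine, where $v_1$ has valence $m$ and there are $V$ other vertices.
  An Euler characteristic count gives $V+m\le2r$, and the dimension of the cube is at most $V$.
  Its stabilizer is torsion-free, as $\IA_n$ is, and is virtually a subgroup of $A^m$.
  So the stabilizer has cohomological dimension at most $m$, which gives the bound $2r$.
\end{proof}

\subsection{Cyclic factors}\label{sec:cyclic}

We now come to the main step.

\begin{proposition}\label{prop:cyclic}
  If every $A_i$ is cyclic, then $H_d(\IO(\cA);M)=0$ for
  \begin{equation*}
    d<2r+k-2-\lfloor(r+1)/2\rfloor.
  \end{equation*}
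\end{proposition}

\begin{proof}
  \emph{Step 1: an acyclic enlargement of the spine.}
  For a marked graph $G$ of type $(F,\cA,\emptyset)$, let $G^\circ$ be obtained by splitting $v_1$ into one leaf for each incident half-edge.
  We call these leaves the \emph{feet}.
  A set $E$ of edges is \emph{admissible} if, in $G^\circ$, it contains no cycle and no path between two of the vertices $v_2,\dots,v_k$.

  Let $\cC$ be spanned by the pairs $(G,E)$ with $E$ admissible and ordered, in degree $|E|$.
  The differential deletes an edge from $E$, or contracts an edge of $E$ that is not a loop and does not join two special vertices.
  Both operations preserve admissibility.
  Two edges can be contracted in succession exactly when they form a relative forest, so the differential squares to zero.
  The complex $\cC$ contains $\cK$.

  Any edge at $v_1$ can be added to an admissible set.
  For fixed $G$, the admissible sets therefore form a cone.
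  Filtering by the number of edges of $G$ shows that $\cC$ is acyclic.
  By~\eqref{eq:spine},
  \begin{equation}\label{eq:shift}
    H_d(\IO(\cA);M)\cong H_{d+1}\bigl(\IO(\cA);(\cC/\cK)\otimes M\bigr).
  \end{equation}

  \emph{Step 2: the core.}
  Consider the components of $E$ in $G^\circ$ that contain either two feet, or a foot and a special vertex.
  In each of them, take the subtree spanned by the feet and by the special vertex, if there is one.
  We call these subtrees the \emph{cells}, and their union $C\subseteq G$ the \emph{core}.
  A generator lies in $\cK$ exactly when it has no cell.

  Suppose that there is a cell.
  Let $b$ be the first Betti number of $C$, let $\kappa$ be the number of special vertices in $C$ other than $v_1$, let $t$ be the valence of $v_1$ in $C$, and let $m$ be the number of hairs of $C$.
  A cell with $s$ feet contributes $s-1$ to $b$.
  The terms of the differential affect these numbers as follows.
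  \begin{itemize}
    \item Deleting an edge of $C$ decreases $2b+\kappa$.
    \item Contracting an edge of $C$ preserves $b$, $\kappa$ and $m$. It increases $t$ if the edge joins $v_1$ to a vertex of valence at least $3$ in $C$, and preserves $t$ otherwise.
    \item Contracting an edge of $E\setminus C$ that meets $C$ preserves the core and increases $m$. Indeed, its other end lies outside $C$ and is not special.
    \item All remaining terms preserve both the core and $m$.
  \end{itemize}
  So the lexicographic order on $(2b+\kappa,-t,-m)$ defines a finite invariant filtration of $\cC/\cK$.

  The sets $E$ with a given core $C$ are exactly the unions of $C$ with a relative forest in each piece.
  By Section~\ref{sec:cutting}, each graded piece is thus a direct sum of complexes~\eqref{eq:D}.
  Here $\cY$ is spanned by the possible cores, without hairs, with the given value of $t$.
  It is graded by the number of edges, and its differential contracts the edges not incident to $v_1$.
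  The group $B$ is a free factor of rank $1+b+\kappa\geq 2$, so it is nonabelian.

  \emph{Step 3: cores of small valence.}
  Cutting a core at $v_1$ expresses $\cY$ as a direct sum of tensor products of the complexes $\cT$ of Lemma~\ref{lem:trees}, one for each cell.
  A cell with $s$ feet and a special vertex contributes $2s-1$ both to the connectivity and to $2b+\kappa$.
  A cell with $s$ feet and no special vertex contributes $2s-3$ to the connectivity and $2s-2$ to $2b+\kappa$.

  A cell of the second kind has at least two feet, so there are at most $\lfloor t/2\rfloor$ of them.
  Hence $\cY$ is $(2b+\kappa-\lfloor t/2\rfloor)$-connective.
  By Lemma~\ref{lem:estimate} and Shapiro's lemma, the graded piece contributes nothing below degree
  \begin{equation}\label{eq:bound}
    2r+k-1-\lfloor t/2\rfloor.
  \end{equation}

  \emph{Step 4: cores of large valence.}
  Suppose that $t\ge r+2$, and let $(G,E)$ be a generator of the graded piece.
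  If $G^\circ$ were connected, the first Betti number of $G$ would be at least $t-1>r$.
  So $G$ is the union of two subgraphs $G'$ and $G''$, each containing an edge, that meet only at $v_1$.

  Accordingly $F=A_1*F'*F''$.
  Both $F'$ and $F''$ are nontrivial, since $G$ has no nonspecial leaf.
  Twist all the half-edges of $G''$ at $v_1$ by a generator of $A_1$.
  The result $\gamma$ conjugates $F''$ by this generator and fixes $A_1*F'$.
  It is an elementary twist that is not inner, and its class lies in $\IO(\cA)$.

  The stabilizer of $(G,E)$ in $\IO(\cA)$ has a normal subgroup of finite index, consisting of the elements that act trivially on the graph $G$.
  These elements are products of twists at the special vertices~\cite{Lev}.
  As the $A_i$ are cyclic, this subgroup is abelian, and it contains $\gamma$.
  By Lemma~\ref{lem:product}(2) and Shapiro's lemma, every orbit of generators contributes zero homology.
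  The whole graded piece therefore contributes nothing.

  Only the graded pieces with $t\le r+1$ remain, and the result follows from~\eqref{eq:shift} and~\eqref{eq:bound}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:main}
  For every generic $\IO_n$-module $N$, we have $H_d(\IO_n;N)=0$ for $d<\lceil3n/2\rceil-3$.
  For every generic $\IA_n$-module $M$, we have $H_d(\IA_n;M)=0$ for $d<\lceil3n/2\rceil-2$.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:aut-out}, the second statement follows from the first.

  Let $\cP$ be spanned in degree $j\ge0$ by all chains $\emptyset=\cA_0<\dots<\cA_j$ of free factor systems.
  Its differential is the alternating sum of the omissions of $\cA_1,\dots,\cA_j$.
  Up to a shift, this is the augmented chain complex of the poset of nonempty systems.
  That poset has the greatest element $\{[F]\}$, so $\cP$ is acyclic.
  Since $\cP_0=\bZ$, we get
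  \begin{equation*}
    H_d(\IO_n;N)\cong H_{d+1}\bigl(\IO_n;(\cP/\cP_0)\otimes N\bigr).
  \end{equation*}

  The poset is finite-dimensional.
  Filter $\cP/\cP_0$ by the height of the last term of a chain.
  The graded complex is $\bigoplus_{\cA\ne\emptyset}\cZ(\cA)$.
  By Shapiro's lemma, it suffices to show that the homology of the stabilizer of $\cA$, with coefficients in $\cZ(\cA)\otimes N$, vanishes below degree $\lceil3n/2\rceil-2$.

  For $\cA=\{[F]\}$, this follows from Corollary~\ref{cor:Z}.
  Otherwise, we pass to the normal subgroup $\IO(\cA)$ of the stabilizer.
  It acts trivially on $\cZ(\cA)$, because it fixes every system below $\cA$.
  Thus the modules $H_j(\cZ(\cA)\otimes N)$ satisfy the hypothesis of Propositions~\ref{prop:nonab} and~\ref{prop:cyclic}.
  By Corollary~\ref{cor:Z}, they are zero for $j<2n-2r-k$.

  If $\cA$ has a nonabelian member, we obtain vanishing below degree
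  \begin{equation*}
    (2n-2r-k)+(2r+k-1)=2n-1.
  \end{equation*}
  If all members are cyclic, we obtain vanishing below degree
  \begin{equation*}
    (2n-2r-k)+\bigl(2r+k-2-\lfloor(r+1)/2\rfloor\bigr)=2n-2-\lfloor(r+1)/2\rfloor.
  \end{equation*}
  Since $r\le n-1$, both numbers are at least $2n-2-\lfloor n/2\rfloor=\lceil3n/2\rceil-2$.
\end{proof}

\begin{remark}\label{rem:loss}
  The only terms that keep this proof from reaching the range $d<2n-3$ for $\IA_n$ occur in Proposition~\ref{prop:cyclic}.
  They are the graphs whose core has at least two cells without a special vertex, and for which $G^\circ$ is connected.
  For these graphs, a nontrivial twist at $v_1$ acts nontrivially on $H$, so it does not belong to $\IO_n$.
  We do not know whether these terms cancel.
\end{remark}

\section{Applications}

\subsection{\texorpdfstring{$\ell^2$}{l2}-Betti numbers}

For a group $\Gamma$, let $\cU\Gamma$ be the algebra of operators affiliated to its von Neumann algebra.
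We use two facts from~\cite[Chapter~8]{Luck}.
First, $b_d^{(2)}(\Gamma)$ is the dimension of $H_d(\Gamma;\cU\Gamma)$, with no finiteness assumption on $\Gamma$.
Second, an element of the group ring that is injective on $\ell^2\Gamma$ is invertible in $\cU\Gamma$.
The latter applies to $\gamma-1$ whenever $\gamma$ has infinite order.

\begin{corollary}\label{cor:l2}
  We have $b_d^{(2)}(\IA_n)=0$ for $d<\lceil3n/2\rceil-2$, and $b_d^{(2)}(\IO_n)=0$ for $d<\lceil3n/2\rceil-3$.
  If $A$ is a free factor of rank at least $2$ and corank $r\geq1$, then $b_d^{(2)}(\IA_n(A))\neq0$ if and only if $d=2r$.
\end{corollary}

\begin{proof}
  The modules $\cU\IA_n$ and $\cU\IO_n$ are generic, so the first sentence follows from Theorem~\ref{thm:main}.
  The proof of Theorem~\ref{thm:relative} uses only twists lying in $\IA_n(A)$.
  It therefore applies to $\cU\IA_n(A)$, and gives the vanishing for $d\neq2r$.

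  For the nonvanishing we follow Gaboriau--No\^us~\cite{GN}.
  They prove that if a group has geometric dimension at most $d$ and has a subgroup with $b_d^{(2)}\neq0$, then its own $b_d^{(2)}$ is nonzero.
  The group $\IA_n(A)$ has geometric dimension at most $2r$.
  For $r=1$ this holds because it is a subgroup of $A\times A$, and for $r\ge2$ it follows from Theorem~\ref{thm:relative} and the Eilenberg--Ganea theorem.

  Write $F=A*\langle y_1,\dots,y_r\rangle$, and choose a free subgroup of rank two in $[A,A]$.
  Multiplying each $y_i$ on the left and on the right by its elements gives a subgroup $F_2^{2r}\le\IA_n(A)$, for which $b^{(2)}_{2r}=1$.
\end{proof}

\subsection{The Albanese cover}

Let $\tau\colon\IA_n\to L=\Hom(H,\Lambda^2H)$ be the Johnson homomorphism.
It is equivariant for $\Aut(F)$ and identifies $L$ with the abelianization of $\IA_n$~\cite{Kaw}.
Up to a sign convention,
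\begin{equation}
  \tau(\mu)=x_n^*\otimes(x_1\wedge x_2),
  \qquad
  \tau(c_j)=\sum_{i>n-j}x_i^*\otimes(x_1\wedge x_i).
\end{equation}
Let $\Sigma\subset L$ be the union of the $\GL_n(\bZ)$-orbits of these vectors.
It is countable and does not contain zero.
Up to sign, it contains the image of every elementary twist.

\begin{corollary}\label{cor:albanese}
  Let $d<\lceil3n/2\rceil-2$.
  If $\rho\colon L\to\bC^\times$ is a character with $\rho(v)\ne1$ for all $v\in\Sigma$, then $H_d(\IA_n;\bC_\rho)=0$.
  Moreover, $H_d(\IA_n';\bZ)$ is a torsion $\bZ[L]$-module.
\end{corollary}

\begin{proof}
  The module $\bC_\rho$ is generic, which gives the first claim by Theorem~\ref{thm:main}.
  The fraction field $Q$ of the Laurent polynomial ring $\bZ[L]$ is also generic.
  Since $Q$ is flat over $\bZ[L]$, Shapiro's lemma gives
  \begin{equation*}
    Q\otimes_{\bZ[L]}H_d(\IA_n';\bZ)\cong H_d(\IA_n;Q)=0.\qedhere
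  \end{equation*}
\end{proof}

\end{document}
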